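\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\allowdisplaybreaks

\title{Global minima of $\alpha$-Brjuno functions\\ over the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(\alpha)$ be the infimum of the $\alpha$-Brjuno function $B_\alpha$, where $\alpha\in(0,1]$. Bakhtawar, Carminati and Marmi computed $m$ on two intervals and observed numerically that it is almost everywhere locally constant. We prove this observation: outside a closed set of parameters of Hausdorff dimension less than one, the infimum is attained, and both its value and the minimum points are locally constant. We also find the intervals of monotonicity of $\alpha\mapsto B_\alpha(x)$, determine all $\alpha$ for which $B_\alpha$ is lower semicontinuous, and show that $m$ is unimodal. We compute $m$ on infinitely many new intervals, confirming the predictions made for $\alpha=1/(n+1)$, for $\alpha=2/5$ and for the golden number. Finally, we show that inside a matching interval the infimum can fail to be attained and $m$ can jump. This answers a question of the same authors in the negative.
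\end{abstract}

\section{Introduction}

An irrational number with convergents $p_n/q_n$ is a Brjuno number if $\sum q_n^{-1}\log q_{n+1}$ converges. Improving on Siegel \cite{Si}, Brjuno \cite{Br} showed that a holomorphic germ with multiplier $e^{2\pi ix}$ is linearizable whenever $x$ is such a number. Yoccoz \cite{Yo} proved that the condition is sharp. He expressed it as the finiteness of an arithmetical function, the Brjuno function, which gives minus the logarithm of the conformal radius of quadratic Siegel disks up to a continuous error \cite{BC}. There is one such function for each of Nakada's $\alpha$-continued fractions \cite{MMY,LMNN}. We study how its minimum depends on $\alpha$.

\subsection{Minima of $\alpha$-Brjuno functions: known and new results}

Let $I_\alpha=[0,\alpha)$ if $1/2<\alpha\le1$, and $I_\alpha=[0,1-\alpha]$ if $0<\alpha\le1/2$. For irrational $x\in I_\alpha$ put
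\[
A_\alpha(x)=\Big|\frac1x-\Big\lfloor\frac1x+1-\alpha\Big\rfloor\Big|,\qquad x_j=A_\alpha^j(x),\qquad
B_\alpha(x)=\sum_{j\ge0}x_0\cdots x_{j-1}\log\frac1{x_j},
\]
and let $B_\alpha=+\infty$ at the rationals. We extend $B_\alpha$ to a $1$-periodic function by setting $B_\alpha(x)=B_\alpha(|x|)$ on $[\alpha-1,\alpha)$ if $\alpha>1/2$, and on $(-\alpha,1-\alpha]$ if $\alpha\le1/2$.\footnote{For $\alpha<1/2$ the canonical representative in \cite{BCM} sends $1-\alpha$ to $\alpha$, while the functional equation is stated there on all of $I_\alpha$. At this one point modulo $1$ we follow the functional equation.} We write
\[
m(\alpha)=\inf_xB_\alpha(x),\qquad g=\frac{\sqrt5-1}2,\qquad \gamma=\sqrt2-1,
\]
and $G=A_1$ for the Gauss map.

Two further constants are defined through $\omega(s)=\log(1+s)+s\log s$. If $s_0$ is the zero of $\omega$ in $(0,1)$, then $\gamma^*=\frac{1+s_0}{2+s_0}\approx0.5895$. The constant $\gamma_*\approx0.4135$ is the only $t\in(2/5,\gamma)$ such that $\omega(Gt)=Gt\cdot\omega(G^2t)$ (see Section \ref{s:mono}).

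Balazard and Martin \cite{BM} located the minimum of $B_1$. Bakhtawar, Carminati and Marmi extended their result as follows.

\begin{thm}[\cite{BM,BCM}]\label{t:old}
The minimum of $B_\alpha$ is attained at $g$ if $\alpha\in(g,1]$, and at $\gamma$ if $\alpha\in(\gamma,\gamma^*)$.
\end{thm}

Their later paper \cite{BCM2} varies the singularity and keeps the Gauss map. To our knowledge no other value of $m$ has been determined. The computations in \cite{BCM} suggest that the minimum point and the minimum value are almost everywhere locally constant in $\alpha$. Our main result proves this.

\begin{thm}\label{t:main}
There is a relatively closed set $X\subset(0,1]$ with $\dim_HX<1$ such that, on each component of $(0,1]\setminus X$, the function $B_\alpha$ attains its infimum, and neither $m(\alpha)$ nor the set of minimum points in $I_\alpha$ depends on $\alpha$. Moreover, $m$ is continuous at every $\alpha$ that is not a periodic point of $G$.
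\end{thm}

It is shown in \cite{BCM} that $B_\alpha$ is lower semicontinuous for rational $\alpha$, and that it is not for a certain sequence of quadratic irrationals. The monotonicity of $\alpha\mapsto B_\alpha(x)$ is described there for $\alpha\in(\gamma,g]$. We settle both matters for all parameters.

\begin{thm}\label{t:mono}
\begin{enumerate}
\item[\rm(i)] For every $x\in\R$, the map $\alpha\mapsto B_\alpha(x)$ is nondecreasing on $(0,\gamma_*]$ and on $[1/2,\gamma^*]$. It is nonincreasing on $[\gamma_*,1/2]$ and on $[\gamma^*,1]$.
\item[\rm(ii)] The function $B_\alpha$ fails to be lower semicontinuous if and only if $\alpha$ is a Brjuno number in $(\gamma_*,1/2)\cup(\gamma^*,1)$.
\end{enumerate}
\end{thm}

We turn to explicit values. For $n\ge2$ let
\[
\xi_n=[0;\overline{n,1}]=\frac{\sqrt{1+4/n}-1}2,\qquad
\mu_n=\frac1n\sum_{j=0}^{n-1}(j+1+n\xi_n)\log\Big(1+\frac1{j+n\xi_n}\Big).
\]
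Let also
\begin{gather*}
M_0=\Big(2-\frac\gamma2\Big)\log\frac1\gamma-\frac\gamma4\log2=1.50843\ldots,\\
M_1=\log\frac1\gamma+\gamma M_0=1.50618\ldots,\qquad
M_\infty=\frac{\log(1/\gamma)}{1-\gamma}=1.50459\ldots
\end{gather*}

\begin{thm}\label{t:values}
The infimum of $B_\alpha$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
parameter & $m(\alpha)$ & attained at\\\hline
$1/(n+1)\le\alpha\le\xi_n$, \ $n\ge2$ & $\mu_n$ & $1-\xi_n=[0;1,n-1,\overline{1,n}]$\\
$2/5\le\alpha\le\gamma_*$ & $M_0$ & $\gamma$\\
$\alpha=\gamma$ & $M_1$ & no point\\
$\gamma<\alpha\le41/67$ & $M_\infty$ & $\gamma$\\
$\alpha=g$ & $-3\log g$ & no point
\end{tabular}
\end{center}
\end{thm}

The cases $\alpha=1/(n+1)$, $\alpha=2/5$ and $\alpha=g$ were predicted in the last section of \cite{BCM}.

Let $\mathcal E=\{\alpha:G^k\alpha\ge\alpha\text{ for all }k\}$ be the bifurcation set, whose complementary components are the matching intervals \cite{CT}. The closing question of \cite{BCM} asks whether the infimum is attained, and whether $m$ is continuous, at every $\alpha\notin\mathcal E$. Both answers are negative, already in the matching interval $(\gamma,g)$.

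\begin{thm}\label{t:counter}
\begin{enumerate}
\item[\rm(i)] For $\alpha_1=[0;1,1,1,1,2,1,\overline2]=\frac{193-\sqrt2}{313}=0.61209\ldots$ the infimum $m(\alpha_1)=1.5003\ldots$ is not attained.
\item[\rm(ii)] For $\alpha_2=[0;\overline{1,1,1,1,2}]=\sqrt{13/5}-1=0.61245\ldots$ we have $m(\alpha_2)\ge1.487$, whereas $m(\alpha)<1.4852$ for all $\alpha\in(\alpha_2,g]$.
\end{enumerate}
\end{thm}

In particular, the endpoint $41/67=0.61194\ldots$ in Theorem \ref{t:values} is within $2\cdot10^{-4}$ of the best possible one. Our last result describes the graph of $m$.

\begin{thm}\label{t:shape}
The function $m$ is nondecreasing on $(0,2/5]$ and nonincreasing on $[2/5,1]$, so its maximum is $M_0$. On $(0,g^2]$ it is continuous, and hence a devil's staircase; in particular $X$ is uncountable. As $\alpha\to0$,
\[
m(\alpha)=1+\frac\alpha2\log\frac1\alpha+\big(1-\log\sqrt{2\pi}\big)\alpha+O\Big(\alpha^2\log\frac1\alpha\Big).
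\]
\end{thm}

In Section \ref{s:prelim} we write every $B_\alpha$ as the cost of a path along an orbit of the Gauss map. Theorem \ref{t:mono} is proved in Section \ref{s:mono} and Theorem \ref{t:main} in Section \ref{s:const}. Section \ref{s:explicit} contains the remaining proofs and ends with what is left open. The decimal constants in the proofs are values of explicit elementary expressions and can be checked on a calculator.

\section{Notation and preliminary results}\label{s:prelim}

For an irrational $t=[0;a_1,a_2,\ldots]$ let $t_k=G^kt$, $\beta_k=t_0\cdots t_k$ and $\beta_{-1}=1$. Recall that
\[
\beta_k=|q_kt-p_k|,\qquad \frac1{2q_{k+1}}\le\beta_k\le\frac1{q_{k+1}},\qquad \beta_{k+2}\le\frac{\beta_k}2.
\]
The cylinder of a word $a_1\ldots a_n$ is the open interval whose irrational points have an expansion beginning with that word. Its length is at most $q_n^{-2}$. We often use the jointly convex function $L(x,y)=x\log(x/y)$, and the inequality $-\log x+cx\ge1+\log c$.

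\subsection{Paths along a Gauss orbit}

For $t\in(0,1)$ put $V_\alpha(t)=B_\alpha(t)$ if $t<\alpha$, and $V_\alpha(t)=B_\alpha(1-t)$ if $t\ge\alpha$. Then $B_\alpha(x)=V_\alpha(\{x\})$ for $\alpha\ge1/2$, and $B_\alpha(x)=V_\alpha(\{-x\})$ for $\alpha\le1/2$. Thus $m(\alpha)=\inf V_\alpha$. The functional equation of $B_\alpha$ reads
\begin{equation}\label{e:fe}
B_\alpha(x)=-\log x+xV_\alpha(Gx),\qquad x\in I_\alpha .
\end{equation}
Since $\log(1/x_j)\ge1-x_j$, we have $V_\alpha\ge1$. From now on, arguments of $V_\alpha$ are irrational unless stated otherwise.

Let $\kappa(y)=L(y+1,y)$ and $S_a(s)=\sum_{j=0}^{a-1}\kappa(j+s)$. Note that
\begin{equation}\label{e:kappa}
\log\frac1y\le\kappa(y)\le1+\frac1y,\qquad
0<-\kappa'(y)=\frac1y-\log\Big(1+\frac1y\Big)\le\min\Big(\frac1y,\frac1{2y^2}\Big).
\end{equation}
Suppose that $t=1/(a+s)\ge\alpha$, where $a=a_1$ and $s=t_1$. The map $z\mapsto G(1-z)$ sends $1/(j+s)$ to $1/(j-1+s)$ for $j\ge2$, and it sends $1/(1+s)$ to $t_2$. Applying \eqref{e:fe} $a$ times, we obtain the second line of
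\begin{equation}\label{e:steps}
V_\alpha(t)=\begin{cases}-\log t+tV_\alpha(t_1),&t<\alpha,\\ tS_{a_1}(t_1)+tt_1V_\alpha(t_2),&t\ge\alpha.\end{cases}
\end{equation}

A \emph{path} $\pi$ is a sequence $0=k_0<k_1<\cdots$ whose steps have length $1$ (\emph{short}) or $2$ (\emph{long}). Given $t$, a short step starting at $k$ costs $\beta_{k-1}\log(1/t_k)$, and a long one costs $\beta_kS_{a_{k+1}}(t_{k+1})$. Let $C(t,\pi)$ be the total cost. By \eqref{e:steps}, $V_\alpha(t)$ is the cost of the \emph{$\alpha$-path} of $t$, whose step at $k$ is long exactly when $t_k\ge\alpha$.

Summation by parts gives $tS_{a_1}(t_1)=-\log t-t\log t_1-d(t)$, where
\[
d(t)=t\big(P(t)+t_1\log t_1\big),\qquad P(t)=\sum_{j=1}^{a_1-1}\log(j+t_1).
\]
Hence
\begin{equation}\label{e:cost}
C(t,\pi)=B_1(t)-\sum_{k\text{ long}}\beta_{k-1}d(t_k),\qquad |d(t)|\le\log\frac1t+1 .
\end{equation}
Comparing $\alpha$-expansions with the regular one is a standard device \cite{MMY,LMNN}. Up to the term $\log t$, the function $d$ appears in the work of Lee and Marmi on the case $\alpha=0$ \cite{LM}; see also \cite{BLM}.

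\subsection{Dependence on the point and on the parameter}

\begin{lem}\label{l:dist}
On a cylinder of order $n$, the cost of a step from $k<n$ to $j$ is a smooth function of $t$, with derivative at most $5/\beta_{j-1}$ in absolute value.
\end{lem}

\begin{proof}
We have $|\beta_k'|=q_k$ and $|t_{k+1}'|=\beta_k^{-2}$. For a short step the derivative is therefore bounded by $q_{k-1}\log(1/t_k)+1/\beta_k\le2/\beta_k$. By \eqref{e:kappa}, $S_a(s)\le2a+1/s$ and $|S_a'(s)|\le2/s$. So for a long step the derivative is bounded by
$q_k(2a_{k+1}+1/t_{k+1})+2/\beta_{k+1}\le5/\beta_{k+1}$.
\end{proof}

We shall sum these bounds using $\sum_{i\le n}1/\beta_i\le4/\beta_n$.

A path is \emph{admissible} for $(\alpha,t)$ if $t_k\le\alpha$ at its short steps and $t_k\ge\alpha$ at its long steps. Thus there is a choice only when $t_k=\alpha$. Admissible paths form a compact set in the product topology, on which the series in \eqref{e:cost} converges uniformly. Let $W_\alpha(t)\le V_\alpha(t)$ be their least cost, and put $W_\alpha=+\infty$ at the rationals.

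\begin{lem}\label{l:lsc}
The function $(\alpha,t)\mapsto W_\alpha(t)$ is lower semicontinuous on $(0,1]\times[0,1]$.
\end{lem}

\begin{proof}
The function $B_1$ is lower semicontinuous \cite{BM,BCM}. For admissible paths the series in \eqref{e:cost} is bounded and converges uniformly, as long as $\alpha$ stays away from $0$. This settles the case of rational $t$. At an irrational $t$ each term of the series is continuous, and a limit of admissible paths is admissible. By compactness, the maximum of the series over admissible paths is upper semicontinuous there.
\end{proof}

Let $\pi^+$ be the admissible path whose step at an index $k$ with $t_k=\alpha$ is long exactly when $k$ is even. Define $\pi^-$ in the same way, with $k$ odd.

\begin{lem}\label{l:approx}
Let $t$ be a Brjuno number. There is a sequence tending to $t$ from the right along which $V_\alpha\to C(t,\pi^+)$, and one tending to $t$ from the left along which $V_\alpha\to C(t,\pi^-)$. Both $m(\alpha)$ and $\limsup_{\alpha'\to\alpha}m(\alpha')$ are at most $C(t,\pi^\pm)$.
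\end{lem}

\begin{proof}
We use approximants of the kind found in \cite{CM,BCM}. Choose $b\in\{1,2\}$ so that the expansion of $\alpha$ does not end in $\overline b$, and let $t^{(n)}=[0;a_1,\ldots,a_n,a_{n+1}+1,\overline b]$. By Lemma \ref{l:dist}, the sums of the first $n$ terms of $B_1(t^{(n)})$ and of $B_1(t)$ differ by $O(1/q_n)$. The rest of $B_1(t^{(n)})$ is $O(q_n^{-1}\log(a_{n+1}+2))$, which tends to $0$. So $B_1(t^{(n)})\to B_1(t)$.

The sign of $t^{(n)}-t$ is determined by the parity of $n$, and the branches of $G$ reverse orientation. Hence the $\alpha$-paths of $t^{(n)}$ tend to $\pi^+$ on the right and to $\pi^-$ on the left. Now \eqref{e:cost} gives the first claim. The orbit of $t^{(n)}$ does not contain $\alpha$, so by \eqref{e:cost} the map $\alpha'\mapsto V_{\alpha'}(t^{(n)})$ is continuous at $\alpha$. The second claim follows.
\end{proof}

\section{Monotonicity and lower semicontinuity}\label{s:mono}

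\subsection{The gain of a long step}

Fix $\alpha$, and let $R(t)$ be the series in \eqref{e:cost} for the $\alpha$-path of $t$. It is a bounded function. The gain from starting with a long step instead of a short one is
\[
D(t)=D_\alpha(t)=d(t)+tt_1R(t_2)-tR(t_1).
\]
We have $R(t)=tR(t_1)+\mathbf 1_{t\ge\alpha}D(t)$. Using this identity at $t_1$, we find
\begin{equation}\label{e:D}
D(t)=d(t)-t\,\mathbf 1_{t_1\ge\alpha}D(t_1).
\end{equation}
For a step from $k$ to $j$ of any path,
\[
\mathbf 1_{\rm long}\,\beta_{k-1}d(t_k)+\beta_{j-1}R(t_j)-\beta_{k-1}R(t_k)=(\mathbf 1_{\rm long}-\mathbf 1_{t_k\ge\alpha})\,\beta_{k-1}D(t_k).
\]
Summing over a path $\pi$ that is admissible for some positive parameter gives
\begin{equation}\label{e:diff}
C(t,\pi)=V_\alpha(t)+\sum_{k\text{ short},\ t_k\ge\alpha}\beta_{k-1}D(t_k)-\sum_{k\text{ long},\ t_k<\alpha}\beta_{k-1}D(t_k).
\end{equation}
This is the policy improvement identity of dynamic programming. It replaces the formula for $B_\alpha-B_{\alpha'}$ that \cite{BCM} derives from matching on $(\gamma,g)$.

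\begin{pro}\label{p:sign}
Let $t\le\alpha$. If $t$ and $\alpha$ both lie in $(0,\gamma_*]$, or both in $[1/2,\gamma^*]$, then $D_\alpha(t)\ge0$. If both lie in $[\gamma_*,1/2]$, or both in $[\gamma^*,1]$, then $D_\alpha(t)\le0$, and the inequality is strict unless $t\in\{\gamma_*,\gamma^*\}$.
\end{pro}

\begin{proof}
The function $\omega$ is strictly convex, with $\omega(0^+)=0$, $\omega'(1/4)>0$ and $\omega(\gamma)<0<\omega(4/9)$. So $\omega(s)/s$ is increasing, $\omega$ is increasing on $[1/4,1]$, and $\gamma<s_0<4/9$.

\smallskip
\emph{Case 1: $t>1/2$.} If $t_1<\alpha$, then $\alpha\ge g$ and $D(t)=tt_1\log t_1<0$. If $t_1\ge\alpha$, then $t\le g$ and $t_2\le t$. Either $t=\alpha=g$ and $D(t)=d(g)/(1+g)<0$, or $t_2<\alpha$ and
\[
D(t)=d(t)-td(t_1)=-tt_1\omega(t_2),\qquad t=\frac{1+t_2}{2+t_2}.
\]
This has the sign of $\gamma^*-t$. (It is the function $h$ of \cite{BCM}.)

\smallskip
\emph{Case 2: $2/5<t<1/2$.} On $(2/5,\gamma]$ consider $E(t)=\omega(t_1)/t_1-\omega(t_2)$. Here $t_1$ decreases with $t$, while $t_2$ increases and $t_2\le t$. As long as $t_1\ge s_0$ we have $E>0$. Once $t_1<s_0$ we have $t_2>1/4$, so $E$ is strictly decreasing. Also $E(\gamma)<0$. Thus $E$ has a single zero $\gamma_*$, and $G\gamma_*<s_0$.

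If $t_1\ge\alpha$, then $t\le\gamma$. Either $t=\alpha=\gamma$ and $D(t)=d(\gamma)/(1+\gamma)<0$, or $t_2<\alpha$ and $D(t)=tt_1E(t)$, which has the sign of $\gamma_*-t$. If $t_1<\alpha$, then $\alpha\ge\gamma$, so $t\ge\gamma_*$ by hypothesis. In this case $D(t)=t\omega(t_1)<0$.

\smallskip
In the two remaining cases $t<2/5$ and $\alpha<1/2$. Put $Y(s)=s\log(1/s)+\mathbf 1_{s\ge\alpha}D(s)$, a bounded function. For $s=1/(b+r)$ with $r=Gs$, put $\Lambda(s)=\sum_{j=1}^b\log(j+r)$. Then \eqref{e:D} becomes
\begin{equation}\label{e:Y}
D(t)=t\big(P(t)-Y(t_1)\big),\qquad
Y(s)=\begin{cases}s\log(1/s)\in(0,1/e],&s<\alpha,\\ s\big(\Lambda(s)-Y(Gs)\big),&s\ge\alpha.\end{cases}
\end{equation}
We claim that
\begin{equation}\label{e:Ybound}
|Y|\le\log a\quad\text{for every integer $a\ge3$ with }\alpha>\frac1{a+1}.
\end{equation}
Indeed, if $s\ge\alpha$ then $b\le a$, and we have $\prod_{j=1}^b(j+r)\le a^{b-1+r}$. For $b<a$ this follows from $1+r\le a^r$ and $j+r\le a$. For $b=a$ it suffices to have $(1+r)(2+r)(a+r)\le a^{2+r}$, and the worst case is $a=3$. There, with $y=2+r$, we have $y^3-y\le\frac89y^3\le3^y$, because $\max_{y>0} y^33^{-y}=(3/(e\log3))^3<1.02$.

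Thus $s\Lambda(s)\le(1-s)\log a$, and so $|Y(s)|-\log a\le s(|Y(Gs)|-\log a)$ for $s\ge\alpha$. Iterating gives \eqref{e:Ybound}.

\smallskip
\emph{Case 3: $t<1/3$.} Let $a=a_1\ge3$. If $t_1<\alpha$, then $Y(t_1)\le1/e<\log2\le P(t)$. Otherwise $t_1\ge t$, and by \eqref{e:Ybound}
\[
P(t)\ge\log\big((1+t_1)(a-1+t_1)\big)=\log(a-1+t_1/t)\ge\log a\ge Y(t_1).
\]

\emph{Case 4: $1/3<t<2/5$.} Now $t_1>1/2>\alpha$, so $D(t)=tt_1\big(\omega(t_1)/t_1+Y(t_2)\big)$. If $t_2<1/2$, then $t_1>2/3$ and $\omega(t_1)/t_1>0.36$. By \eqref{e:Y} and \eqref{e:Ybound} we also have $Y(t_2)\ge\frac12(\log2-\log3)>-0.21$. So $D(t)>0$.

Suppose that $t_2>1/2$. Then $\alpha\ge t>3/8$, and one more use of \eqref{e:Y} gives
\[
D(t)=tt_1t_2\big(Z(t_3)-Y(t_3)\big),\qquad Z(r)=\log(2+r)-L(2+r,3+2r)-L(2+r,1+r).
\]
The function $Z$ is concave, with $Z(0)>0.117$, $Z(3/8)>0.651$ and $Z(1)>1.41$. For $r<\alpha$ we get
\[
Y(r)=r\log(1/r)\le e^{-2.29}+1.29\,r<Z(r).
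\]
It remains to show that $Y\le0.65$ on $[\alpha,1)$. For $r>3/8$ and $0\le c\le1/4$,
\begin{equation}\label{e:Lam}
r(\Lambda(r)+c)\le\tfrac38\big(\log\tfrac{40}9+c\big).
\end{equation}
For $r<1/2$ this holds because $(\log(y(y-1))+c)/y$ increases on $[2,8/3]$. For $r>1/2$ the left side is at most $e^{c-1}<1/2$, which is less than the right side.

Let $s\ge\alpha$ and $r=Gs$, so that $Y(s)\ge s(\log(1+r)-Y(r))$. If $r<\alpha$, then $Y(s)\ge sr\log(2r)\ge-1/(2e)$. If $r\ge\alpha$, then \eqref{e:Lam} gives $r\Lambda(r)-\log(1+r)\le\frac38\log\frac{40}9-\log\frac{11}8<0.241$. Since $s\le1-sr$, it follows that
\[
Y(s)+0.241\ge sr\big(Y(Gr)+0.241\big).
\]
By iteration, $Y\ge-0.241$ everywhere. Now \eqref{e:Y} and \eqref{e:Lam} give $Y\le\frac38(\log\frac{40}9+0.241)<0.65$ on $[\alpha,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:mono}}

(i) Let $\alpha'<\alpha$ lie in one of the four intervals, and apply \eqref{e:diff} to the $\alpha'$-path of $t$. The first sum is empty, and the second involves only points $t_k\in[\alpha',\alpha)$. Proposition \ref{p:sign} gives its sign.

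(ii) If $\alpha$ is rational, or irrational and not a Brjuno number, then it lies on the orbit of no Brjuno number. So $V_\alpha=W_\alpha$. Now let $\alpha$ be a Brjuno number. For a path admissible for $(\alpha,t)$, formula \eqref{e:diff} reads
\[
C(t,\pi)=V_\alpha(t)+D_\alpha(\alpha)\sum_{k\text{ short},\ t_k=\alpha}\beta_{k-1}.
\]
If $\alpha\notin(\gamma_*,1/2)\cup(\gamma^*,1)$, then $D_\alpha(\alpha)\ge0$, and again $V_\alpha=W_\alpha$. In all these cases Lemma \ref{l:lsc} gives lower semicontinuity.

Otherwise $D_\alpha(\alpha)<0$. The path $\pi^-$ of $t=\alpha$ starts with a short step, so $C(\alpha,\pi^-)<V_\alpha(\alpha)$. By Lemma \ref{l:approx}, $V_\alpha$ is not lower semicontinuous at $\alpha$. \qed

\section{Local constancy of the minimum}\label{s:const}

A small change of parameter affects $V_\alpha(t)$ only if the orbit of $t$ comes close to $\alpha$. The expansion of $t$ must then copy a long prefix of the expansion of $\alpha$. We show that for most $\alpha$ such a copy is too expensive for a minimum point.

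\subsection{Words that a minimum point cannot contain}

A \emph{border} of a nonempty word is a proper prefix, possibly empty, that is also a suffix. Fix a large absolute integer $K>7$ and let $K'=K^{K+1}$. A word is \emph{good} if it has the form $w\,2\,K\,K'$, where $w$ is nonempty, has no nonempty border, and does not end in $2$ or $K$.

\begin{pro}\label{p:good}
Let $J$ be the cylinder of a good word. For $\alpha\in J$ the function $B_\alpha$ attains its infimum. The minimum value and the set of minimum points in $I_\alpha$ do not depend on $\alpha\in J$.
\end{pro}

\begin{proof}
Let $\hat w=w\,2\,K\,K'$ be the good word and let $\alpha\in J$. By Lemma \ref{l:lsc}, $W_\alpha$ attains its minimum. Let $t$ be a minimum point, and let $\pi$ be an admissible path of least cost. We claim that $\hat w$ does not occur in the expansion of $t$.

Suppose that it does. In the first occurrence of $\hat w$, let $w$ end at position $n$, so that $t_n=[0;2,K,K',\ldots]$. We compare $t$ with the two points $t'$ that have the same first $n$ digits and satisfy $t'_n=g$ or $t'_n=1/(3+g)$.

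\smallskip
\emph{For one of these points, all steps of $\pi$ that start before $n$ remain admissible.} Let $k<n$. Both $t_k$ and $t_k'$ lie in the cylinder of $u=a_{k+1}\ldots a_n$. If this cylinder does not contain $\alpha$, they lie on the same side of $\alpha$. If it does, one of the words $u$ and $\hat w$ is a prefix of the other. As we took the first occurrence of $\hat w$, the word $u$ must be a proper prefix of $\hat w$. It cannot be shorter than $w$, since it would then be a border of $w$. It cannot be $w\,2$ or $w\,2\,K$, since it ends in the last letter of $w$. So $u=w$, and only one index $k$ is concerned. Since $G^{|w|}\alpha\in(1/3,1/2)$, the two choices of $t'$ put $t'_k$ on opposite sides of $\alpha$. We take a choice compatible with $\pi$.

\smallskip
\emph{This point has a smaller cost.} Complete those steps to a path $\pi'$ admissible for $(\alpha,t')$. Between $t$ and $t'$ the $n$-th Gauss iterate exceeds $1/4$, so $\beta_n\ge1/(8q_n)$ there. By Lemma \ref{l:dist}, the total cost of the steps starting before $n$ changes by at most $160/q_n$. The other steps of $\pi'$ cost at most $C_0/q_n$, with $C_0$ absolute.

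The other steps of $\pi$ cost at least $\beta_n\log K$. Indeed, if $\pi$ has a long step at $n$ or a short step at $n+1$, that step costs at least $\beta_n\log(1/t_{n+1})\ge\beta_n\log K$. Otherwise $\pi$ has a long step at $n+1$, which costs at least $\beta_{n+1}\log K'\ge\beta_n\log K$. So $C(t',\pi')<C(t,\pi)$ as soon as $\log K>8(160+C_0)$. This contradiction proves the claim.

\smallskip
The orbit of $t$ therefore avoids $J$. Hence $W_{\alpha'}(t)=V_{\alpha'}(t)=W_\alpha(t)$ for every $\alpha'\in J$. Exchanging $\alpha$ and $\alpha'$, we see that $W_\alpha$, $V_\alpha$, $W_{\alpha'}$ and $V_{\alpha'}$ have the same minimum and the same minimum points. As $t\notin J$, the corresponding point $t$ or $1-t$ of $I_\alpha$ does not depend on $\alpha$ either.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $X$ be the set of parameters with no neighbourhood on which the conclusion of Proposition \ref{p:good} holds. It is relatively closed. Let $\Omega_n$ be the set of irrationals with no good prefix of length at most $n$. The irrational points of $X$ belong to every $\Omega_n$. We bound the measure of $\Omega_n$ by a drift argument of Foster--Lyapunov type.

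Under Lebesgue measure, the probability that $a_{n+1}=c$ given $a_1,\ldots,a_n$ is
\[
\frac{1+y}{(c+y)(c+1+y)}\in\Big[\frac1{(c+1)(c+2)},\ \frac12\Big],\qquad y=\frac{q_{n-1}}{q_n}.
\]
Write $\mathbb E_n$ for the expectation given $a_1,\ldots,a_n$, and let $N_n$ be the number of borders of $a_1\ldots a_n$. Each nonempty border of $a_1\ldots a_{n+1}$ extends a border of $a_1\ldots a_n$. Each border of $a_1\ldots a_n$ extends in this way for exactly one value of $a_{n+1}$. So $\mathbb E_nN_{n+1}\le1+N_n/2$, and hence $\mathbb E_nN_{n+4}\le2+N_n/16$.

If $N_n\le4$, some $c\in\{3,\ldots,7\}$ extends no border. The word $a_1\ldots a_n\,c\,2\,K\,K'$ is then good. The conditional probability of this continuation is at least an absolute constant $\eta>0$. With $T=3/\eta$ we obtain
\begin{align*}
\mathbb E_n\big[\mathbf 1_{\Omega_{n+4}}(T+N_{n+4})\big]
&\le\mathbf 1_{\Omega_n}\big(T+2+N_n/16-3\cdot\mathbf 1_{N_n\le4}\big)\\
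&\le\mathbf 1_{\Omega_n}\big(T-1+\tfrac34N_n\big)\le\rho\,\mathbf 1_{\Omega_n}(T+N_n),
\end{align*}
where $\rho=\max(1-1/T,3/4)<1$. So the measure of $\Omega_n$ satisfies $|\Omega_n|=O(\rho^{n/4})$.

Up to rationals, $\Omega_n$ is a union of cylinders $I$ of order $n$, and $|I|\le(a_1\cdots a_n)^{-2}$. By H\"older's inequality, summing over these cylinders,
\[
\sum_I|I|^{1-\varepsilon/4}\le|\Omega_n|^{1-\varepsilon}\Big(\sum_I|I|^{3/4}\Big)^{\varepsilon}\le|\Omega_n|^{1-\varepsilon}\zeta(3/2)^{\varepsilon n}.
\]
For small $\varepsilon>0$ this tends to $0$. Therefore $\dim_HX\le1-\varepsilon/4$.

Finally, suppose that $\alpha$ is not periodic for $G$. An orbit then contains $\alpha$ at most once, so $\pi^+$ and $\pi^-$ are the only admissible paths. By Lemma \ref{l:approx}, $m(\alpha)=\min W_\alpha$ and $m$ is upper semicontinuous at $\alpha$. On the other hand $m(\alpha')\ge\min W_{\alpha'}$, and the right side is lower semicontinuous in $\alpha'$ by Lemma \ref{l:lsc}. So $m$ is continuous at $\alpha$. \qed

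\section{Minima of $B_\alpha$ for explicit parameters}\label{s:explicit}

We write $V$ and $B$ for $V_\alpha$ and $B_\alpha$. The idea of feeding a lower bound back into the functional equation comes from \cite{BM} and is also used in \cite{BCM,BCM2}. Here we need piecewise affine bounds.

\begin{lem}\label{l:comp}
Let $\alpha<1$ and let $\psi$ be bounded. Suppose that for every $t$, one or more applications of \eqref{e:fe} give an identity $V(t)=c+\beta V(\tau)$ with $c+\beta\psi(\tau)\ge\psi(t)$. Then $V\ge\psi$.
\end{lem}

\begin{proof}
The number $\delta=\sup(\psi-V)$ is finite. If it were positive, we would get $\delta\le\max(\alpha,1-\alpha)\,\delta$, which is impossible.
\end{proof}

So in proving $V(t)\ge\psi(t)$ we may assume that $V\ge\psi$ at a later point of the orbit. We do so without further comment.

Two convexity estimates will recur. First, let $\ell$ be affine with slope $-\sigma\le0$, let $a\ge1$ be an integer, and let $x<1/a$. If $V(Gx)\ge\ell(Gx)$, or merely $V(Gx)\ge\ell(1/x-a)$, then
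\begin{equation}\label{e:f}
B(x)\ge f(x):=-\log x+x\,\ell(1/x-a),\qquad f'(x)=\ell(1/x-a)-\frac{1-\sigma}x,
\end{equation}
and $f$ is strictly convex.

Second, let $t=w/(aw+1)\ge\alpha$ with $w>1$. Then \eqref{e:steps} reads
\begin{equation}\label{e:H}
(aw+1)V(t)=H_a(w)+V(\{w\}),\qquad H_a(w)=wS_a(1/w)=\sum_{j=1}^aL\big(jw+1,(j-1)w+1\big).
\end{equation}
The function $H_a$ is convex. For $\xi=[0;\overline{a,b}]$ put $w_0=b+\xi$, $s=1/w_0$, $v=S_a(s)/a$ and $\theta=-sS_a'(s)>0$. If $\xi\ge\alpha$, then $V(\xi)=v$. We have $H_a(w_0)=aw_0v$ and $H_a'(w_0)=av+\theta$, and also $w-w_0=(aw+1)(aw_0+1)(t-\xi)$. Hence, for every $\sigma$,
\begin{equation}\label{e:tan}
\frac{H_a(w)+v-\sigma(w-w_0)}{aw+1}\ge v+(\theta-\sigma)(aw_0+1)(t-\xi).
\end{equation}

\subsection{Minima of $B_\alpha$ for $1/(n+1)\le\alpha\le\xi_n$}

Take $(a,b)=(n,1)$. Then $\xi=\xi_n$, $s=n\xi\ge\sqrt3-1$, $v=\mu_n$ and $nw_0+1=1/(1-s)$. By \eqref{e:kappa},
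\[
-S_n'(s)\le\frac1s-\log\Big(1+\frac1s\Big)+\sum_{j\ge1}\frac1{2(j+s)^2}<0.51+\frac1{2s+1}<1 .
\]
So $\theta<s$, that is, $(1-\theta)(nw_0+1)>1$.

We show that $V\ge\psi$, where $\psi(t)=\mu_n+(\xi-t)_+$. Note that $\psi(\{w\})\ge\mu_n-\sigma(w-w_0)$ for all $w>1$ and $\sigma\in[0,1]$.

\begin{itemize}
\item If $t\ge\alpha$ and $a_1=n$, use \eqref{e:tan} with $\sigma=\theta$ for $t\ge\xi$, and with $\sigma=1$ for $t<\xi$.
\item If $a_1<n$, consider $H_a(w)+\psi(\{w\})-\mu_n(aw+1)$ for $a=0,\ldots,n$, where $w=1/t_1$ and $H_0=0$. This is concave in $a$ because $\kappa$ decreases. It is nonnegative at $a=0$, and at $a=n$ by \eqref{e:tan}. So it is nonnegative at $a=a_1$, which gives $V(t)\ge\mu_n=\psi(t)$.
\item If $t<\alpha$, then $V(t)+t\ge-\log t+(1+\mu_n)t\ge1+\log(1+\mu_n)>\mu_n+\xi$. The last inequality holds because $\mu_n\le\mu_2<1.37$ and $\xi<0.37$.
\end{itemize}
Since $B(1-\xi)=V(\xi)=\mu_n$, this proves the first line of Theorem \ref{t:values}.

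\subsection{Minima of $B_\alpha$ for $2/5\le\alpha\le\gamma_*$, and the case $\alpha=\gamma$}

From now on $v$ and $\theta$ refer to $(a,b)=(2,2)$, so that $\xi=\gamma$ and
\[
v=1.51385\ldots,\qquad\theta=0.56273\ldots,\qquad 2w_0+1=\gamma^{-2},\qquad M_0=-\log\gamma+\gamma v .
\]
Thus $B_\alpha(\gamma)=M_0$ for all $\alpha\le\gamma$. By Theorem \ref{t:mono}(i), the second line of Theorem \ref{t:values} follows once we show that $V\ge M_0$ for $\alpha=2/5$.

Let $\ell_\sigma(t)=v-\sigma(t-\gamma)$ and $\sigma_1=1-\gamma v=0.372\ldots$, and put $\psi=\max(M_0,\ell_{\sigma_1},\ell_{0.68})$. Then $\psi\ge\ell_\sigma$ for all $\sigma\in[\sigma_1,0.68]$.

\begin{itemize}
\item If $t>1/2$, use \eqref{e:f} with $x=1-t$, $a=2$ and $\ell_{\sigma_1}$. As $f(\gamma)=M_0$ and $f'(\gamma)=0$, we get $V(t)\ge M_0=\psi(t)$.
\item If $2/5<t<1/2$, then $w>2$ in \eqref{e:H}. Use \eqref{e:tan} with $\sigma=\theta$ and with $\sigma=0.68$. As $(0.68-\theta)\gamma^{-2}>0.68$, we get $V(t)\ge v+0.68(\gamma-t)_+\ge\psi(t)$.
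\item If $t<2/5$, then $\psi(t)=\ell_{0.68}(t)$. Put $z=1/(3-\gamma)$ and $\varphi(t)=-\log t+M_0t$. We have $\varphi(z)>1.5333$ and $\psi(z)<1.5326$. For $t\le z$ we have $V(t)\ge\varphi(t)$ and $\varphi'(t)<-1$, so $V(t)\ge\psi(t)$.

For $t>z$ let $x=1-Gt=3-1/t\in(\gamma,1/2)$. By \eqref{e:f} with $a=2$ and $\ell_{0.68}$, we have $B(x)\ge M_0+0.74(x-\gamma)$. Hence $V(t)\ge\varphi(t)+0.74(t/z-1)$. The right side increases for $t\ge z$, so $V(t)\ge\varphi(z)>\psi(t)$.
\end{itemize}
Thus $V\ge\psi\ge M_0$.

\medskip
Now let $\alpha=\gamma$. Take $\psi=M_0+0.6(\gamma-t)$ on $(0,\gamma)$, $\psi=v$ on $[\gamma,1/2)$, and $\psi=M_1$ on $(1/2,1)$. Since $\ell_{0.1}(1/2)<M_1$, we have $\psi(\{y\})\ge\ell_{0.1}(y)$ for all $y\ge\gamma$.

\begin{itemize}
\item If $\gamma\le t<1/2$, then $w\ge w_0$, and \eqref{e:tan} with $\sigma=0.1$ gives $V(t)\ge v$.
\item If $x\le\gamma$, then \eqref{e:f} with $a=2$ and $\ell_{0.1}$ gives $B(x)\ge M_0+0.6(\gamma-x)$, because $f'(\gamma)=v-0.9/\gamma<-0.6$. This covers $t<\gamma$ and $t\ge1-\gamma$.
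\item If $\gamma<x<1/2$, then $Gx<\gamma$. Use \eqref{e:f} with $a=2$ and $\ell(y)=M_0+0.6(\gamma-y)$. Here $f(\gamma)=M_1$ and $f'(\gamma)=M_0-0.4/\gamma>0$, so $B(x)>M_1$. This covers $1/2<t<1-\gamma$.
\end{itemize}
So $V\ge\psi$, and the same estimates then give $V>M_1$ everywhere. Finally $C(1-\gamma,\pi^-)=M_1$, so $m(\gamma)=M_1$ by Lemma \ref{l:approx}. This is the third line of Theorem \ref{t:values}.

\subsection{The parameters $41/67$, $\alpha_1$ and $\alpha_2$}

Let $3/5<\alpha\le g$, $u>2$ and $t<\alpha$. Applying \eqref{e:fe} two or three times gives
\begin{align}
(2u+1)V(t)&=H_2(u)+V(\{u\})&&\text{if }t=\tfrac{u+1}{2u+1}\in(\tfrac12,\tfrac35),\label{e:u1}\\
(5u+3)V(t)&=Q(u)+V(\{u\})&&\text{if }t=\tfrac{3u+2}{5u+3}\in(\tfrac35,\tfrac8{13}),\label{e:u2}
\end{align}
where $Q(u)=L(5u+3,3u+2)+L(3u+2,u+1)+L(u+1,1)$ is convex.

Let $\alpha=\frac{3u_0+2}{5u_0+3}$ be one of the following three parameters.
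\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllll}
$\alpha$&$u_0$&$Q(u_0)$&$\nu$&$\mu$\\\hline
$41/67$&$11/4$&$23.4894\ldots$&$\log4+\frac14M_\infty=1.7624\ldots$&$M_\infty$\\
$\alpha_1$&$3-\frac1{3+\gamma}$&$23.1397\ldots$&$\log(3+\gamma)+\frac{M_\infty}{3+\gamma}=1.6686\ldots$&$\frac{Q(u_0)+\nu}{5u_0+3}=1.5003\ldots$\\
$\alpha_2$&$2+\alpha_2$&$22.3699\ldots$&$\log\frac1{1-\alpha_2}+1.487(1-\alpha_2)=1.524\ldots$&$1.487$
\end{tabular}
\end{center}
In each row $1.487\le\mu\le M_\infty$ and
\begin{equation}\label{e:row}
Q(u_0)+\nu\ge\mu(5u_0+3).
\end{equation}
We show that $V\ge\psi$, where $\psi=M_\infty+0.6(\gamma-t)_+$ on $(0,3/5)$ and $\psi=\mu$ on $(3/5,1)$. In this subsection $\ell_\sigma(t)=M_\infty-\sigma(t-\gamma)$. Since $\ell_{0.1}(3/5)<1.487$, we have $\psi\ge\ell_\sigma$ for all $\sigma\in[0.1,0.6]$.

\begin{itemize}
\item If $x<1/2$, use \eqref{e:f} with $a=2$, so that $f(\gamma)=M_\infty$. As $\sigma$ runs over $[0.1,0.6]$, the slope $f'(\gamma)=M_\infty-(1-\sigma)/\gamma$ takes both values $-0.6$ and $0$. So $B(x)\ge M_\infty+0.6(\gamma-x)_+$. This covers $t<1/2$ and $t\ge\alpha$.
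\item If $1/2<t<3/5$, combine \eqref{e:u1} with $V(\{u\})\ge\ell_\theta(u-2)$ and \eqref{e:tan}. This gives $V(t)\ge v-\frac{v-M_\infty}{2u+1}>M_\infty$.
\item If $3/5<t<\alpha$, use \eqref{e:u2}, where $u>u_0>2.6$. Put $F(u)=Q(u)-\mu(5u+3)$, so that $(5u+3)(V(t)-\mu)=F(u)+V(\{u\})$. As $Q'(2.6)>8.11$, we have $F'>0.5$ on $[u_0,\infty)$.

For $u>3$ we have $F(u)+V(\{u\})\ge F(u)+\ell_{0.5}(u-3)\ge F(3)+\ell_{0.5}(0)>-1.55+1.71>0$.

For $u_0<u<3$ we have $\{u\}>u_0-2\ge\alpha$, so $V(\{u\})=B(x)$ with $x=3-u<3-u_0$. We claim that $B(x)>\nu$. In the first and third rows this follows from $B(x)\ge-\log x+\mu x$, as the right side decreases on $(0,1/2)$. In the second row it follows from \eqref{e:f} with $a=3$ and $\ell_{0.1}$, because $f(3-u_0)=\nu$ and $f'(3-u_0)<0$. By \eqref{e:row}, $F(u)+V(\{u\})>0$. In both cases $V(t)>\mu$.
\end{itemize}
Thus $V\ge\psi\ge\mu$.

For $\alpha=41/67$ we get $m(\alpha)\ge M_\infty$. By Theorem \ref{t:mono}(i), the same bound holds on $[\gamma^*,41/67]$. Since $B_\alpha(\gamma)=M_\infty$ for $\alpha>\gamma$, this and Theorem \ref{t:old} prove the fourth line of Theorem \ref{t:values}.

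\begin{proof}[Proof of Theorem \ref{t:counter}]
For $\alpha=\alpha_1$ we have $\mu<M_\infty$, so the three estimates above give $V>\mu$ everywhere. The path $\pi^-$ of $t=\alpha_1$ begins with a short step and never meets $\alpha_1$ again. Its cost is therefore given by \eqref{e:u2} with $u=u_0$ and $V(\{u_0\})=B(\frac1{3+\gamma})=\nu$. This cost is $\mu$, so $m(\alpha_1)=\mu$ by Lemma \ref{l:approx}.

For $\alpha=\alpha_2$ we have shown that $m(\alpha_2)\ge1.487$. For $\alpha\in(\alpha_2,g]$, formula \eqref{e:u2} applies to $t=\alpha_2$ with $u=2+\alpha_2$ and $\{u\}=t$. It gives $V_\alpha(\alpha_2)=Q(u)/(5u+2)=1.48516\ldots$
\end{proof}

\subsection{The infimum of $B_g$}

Let $\alpha=g$ and $\lambda=-\log g$, and put $\ell(t)=3\lambda+(g-t)/4$. Take $\psi=\ell$ on $(0,g)$ and $\psi=2\lambda/g+(t-g)/4$ on $[g,1)$. Then $\psi\ge\ell$ and $\psi>3\lambda$ everywhere.

\begin{itemize}
\item If $t<1/2$, then \eqref{e:f} with $a=2$ gives
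$V(t)+\frac t4\ge\frac34+\log\big(3\lambda+\frac{g+3}4\big)>1.6>3\lambda+\frac g4$.
\item If $1/2<t<g$, then $Gt=1/t-1>g$. So $V(t)\ge-\log t+2\lambda t/g+(1-t/g)/4$. This convex function equals $3\lambda$ at $g$, where its slope is $(2\lambda-5/4)/g<-1/4$.
\item If $t\ge g$, put $x=1-t\le g^2$. We need $B(x)\ge2\lambda/g+(g^2-x)/4$. For $x<1/3$ we have $B(x)\ge-\log x+3\lambda x$, and the worst case is $x=1/3$, where the two sides are $1.579\ldots$ and $1.569\ldots$ For $x>1/3$ we have $Gx=1/x-2\ge g$, so $B(x)\ge-\log x+2\lambda x/g+(1-x/g^2)/4$. This convex function equals $2\lambda/g$ at $g^2$, where its slope is less than $-1$.
\end{itemize}
Hence $V\ge\psi>3\lambda$. The path $\pi^-$ of $t=g$ has one short step followed by long steps, and it costs $\lambda+g\cdot2\lambda/g=3\lambda$. By Lemma \ref{l:approx}, $m(g)=3\lambda$. This completes the proof of Theorem \ref{t:values}.

\subsection{Proof of Theorem \ref{t:shape}}

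Unimodality follows from Theorem \ref{t:mono}(i), because $m$ is constant on $[2/5,\gamma_*]$ and on $[1/2,\gamma^*]$.

For the expansion at $0$, let $s=n\xi_n=1+O(1/n)$. Stirling's formula gives
\[
n\mu_n=(n+s)\log(n+s)-s\log s-\log\frac{\Gamma(n+s)}{\Gamma(s)}=n+1+\frac12\log\frac n{2\pi}+O(1/n).
\]
It remains to note that $\mu_n\le m(\alpha)\le\mu_{n-1}$ when $1/(n+1)\le\alpha\le1/n$ and $n\ge3$.

Now fix $\alpha\le g^2$. By the proof of Theorem \ref{t:mono}(ii), $V=W_\alpha$. So $V$ has a minimum point $t$, and $m$ is lower semicontinuous at $\alpha$ by Lemma \ref{l:lsc}. We claim that the $\alpha$-path of $t$ has only long steps. It then coincides with $\pi^+$, and Lemma \ref{l:approx} shows that $m$ is continuous at $\alpha$.

Say that $\tau$ \emph{beats} $z$ if $\tau\ge\max(z,\alpha)$ and $V(\tau)+\tau<V(z)+z$. Nothing beats a minimum point. On the other hand, every $z<\alpha$ is beaten. Indeed,
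\[
V(z)+z\ge-\log z+(1+m(\alpha))z\ge1+\log(1+m(\alpha)).
\]
If $\alpha\le\xi_3$, take $\tau=\xi_3$, for which $V(\tau)+\tau=\mu_3+\xi_3<1.56<1+\log2$. If $\alpha>\xi_3$, then $m(\alpha)\ge\mu_3>1.2875$. In this case take $\tau=g^2$, for which $V(\tau)+\tau=-3\log g+g^2<1.826<1+\log2.2875$.

Next, suppose that $\tau$ beats a Brjuno number $z$. Let $a\ge1$ be an integer, put $x=1/(a+z)$ and $y=1/(a+\tau)$, and suppose that $1-x\ge\alpha$. Then $1-y$ beats $1-x$. To see this, put $\Delta=\tau-z=1/y-1/x\ge0$. We have $V(\tau)<V(z)-\Delta$, and hence $V(z)-1>\Delta$. Therefore
\begin{align*}
\big(V(1-x)-x\big)-\big(V(1-y)-y\big)&=-\log\frac xy+x\big(V(z)-1\big)-y\big(V(\tau)-1\big)\\
&>-\log\frac xy+(x-y)\Delta+y\Delta=\frac xy-1-\log\frac xy\ge0 .
\end{align*}
If the $\alpha$-path of $t$ had a short step, the orbit of $t$ under $z\mapsto G(1-z)$ would have a first point below $\alpha$. That point is beaten. By backward induction $t$ would be beaten too, which is impossible. This proves the claim.

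Finally, $m$ is continuous and nonconstant on $(0,g^2]$, and it takes only countably many values outside $X$. So $X$ is uncountable. \qed

\subsection{Open questions}

The results above do not give a formula for $m$ on the windows $(\xi_n,1/n)$ with $n\ge3$, $(\xi_2,2/5)$, $(\gamma_*,\gamma)$ and $(41/67,g)$. There $m$ is monotone and almost everywhere locally constant, but we have no list of its plateaux. We do not know whether the minimum point on every plateau is a quadratic irrational, nor the exact dimension of $X$. It also remains to decide which periodic points of $G$ are jumps of $m$, and in particular whether there is a jump in $(g^2,2/5)$.

\end{document}
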